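\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\bar}{\overline}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\rhobar}{\bar{\rho}}
\newcommand{\Rbox}{R^\square}
\newcommand{\Pt}{\tilde{P}_F}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Hom}{Hom}
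\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\rank}{rank}

\title[Breuil--M\'ezard via the Lubin--Tate tower]{The $l\neq p$ Breuil--M\'ezard conjecture via the Lubin--Tate tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $F$ be a $p$-adic field and let $l \neq p$ be a prime. Shotton's analogue of the Breuil--M\'ezard conjecture asserts that congruences modulo $l$ between representations of $GL_n(\Oc_F)$ are reflected in the special fibres of $l$-adic deformation rings of $G_F$. He proved it for $l>2$ by patching and automorphy lifting. We give a short proof that covers all residual representations, all representations of $GL_n(\Oc_F)$, and also $l=2$. It rests on the fact that the Euler characteristic of an $l$-adic local system on the Lubin--Tate space depends only on its reduction modulo $l$.
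\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Breuil--M\'ezard conjecture predicts the multiplicities in special fibres of $p$-adic deformation rings from modular representation theory. Shotton \cite{Sho18} formulated a version with $l$-adic coefficients, $l \neq p$, and established it for odd $l$ by the Taylor--Wiles--Kisin method. Here we deduce it, for every $l \neq p$, from the way in which the local Langlands correspondence occurs in the Lubin--Tate tower.

The statement needs some notation. Let $F/\QQ_p$ be finite, with residue field $k_F$ of order $q$, and write $I_F \subset W_F\subset G_F$ for its inertia, Weil and Galois groups. Put $K_n = GL_n(\Oc_F)$. Our coefficients are a finite extension $E/\QQ_l$, its integers $\Oc$, and $\FF = \Oc/\lambda$ for a uniformiser $\lambda$. Fix a continuous $\rhobar : G_F \to GL_n(\FF)$, with framed deformation ring $\Rbox(\rhobar)$.

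The \textbf{type} of a continuous $\bar{E}$-representation of $W_F$ or $G_F$ is the isomorphism class of its restriction to $I_F$. As in \cite{Sho18}, we take $E$ so large that the types of all lifts of $\rhobar$ are defined over it. The reduced closure of the $\bar{E}$-points of type $\tau$ in $\Spec \Rbox(\rhobar)$ is $\Spec\Rbox(\rhobar,\tau)$. Write $\Zc(\cdot)$ for the free abelian group on the minimal primes of a ring, and $Z(\Rbox(\rhobar,\tau)) \in \Zc(\Rbox(\rhobar))$ for the sum of the components of $\Spec \Rbox(\rhobar,\tau)$.\footnote{That $\Spec\Rbox(\rhobar)$ is $\Oc$-flat and equidimensional, and that $\Spec\Rbox(\rhobar,\tau)$ is a union of its components, belongs to the formulation in \cite{Sho18}. These facts give the diagram its meaning and are not otherwise used.}

Let $R_E(K_n)$ and $R_\FF(K_n)$ be the Grothendieck groups of finite-dimensional smooth representations. Let $r_l$ be the local Langlands correspondence as normalised in \cite{Sho18}; it is an unramified twist of $\operatorname{rec}_F$. For each $n$-dimensional type $\tau$ choose a generic irreducible representation $\pi_\tau$ of $GL_n(F)$ whose parameter has type $\tau$, and set
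\[
\langle \theta,\pi\rangle = \dim_{\bar{E}}(\theta\otimes\pi)^{K_n}, \qquad
\cyc(\theta) = \sum_\tau \langle\theta,\pi_\tau\rangle\, Z(\Rbox(\rhobar,\tau)).
\]
Thus $\langle\theta,\pi_\tau\rangle$ is the multiplicity $m(\theta^\vee,\tau)$ of \cite{Sho18}. We write $\red$ both for the reduction of representations modulo $\lambda$ and for the intersection of cycles with the special fibre.

\begin{theorem*}
For every prime $l \neq p$, exactly one homomorphism $\bar{\cyc}$ completes the commutative square
\[
\begin{CD}
R_E(K_n) @>{\cyc}>> \Zc(\Rbox(\rhobar)) \\
@V{\red}VV @VV{\red}V \\
R_\FF(K_n) @>{\bar{\cyc}}>> \Zc(\Rbox(\rhobar)/\lambda).
\end{CD}
\]
\end{theorem*}

For $l>2$ this is the main theorem of \cite{Sho18}, and for $l=2$ it was conjectured there. We prove it as Theorem~\ref{thm:main}.

Call a virtual representation $\pi$ \emph{virtually projective} if $\langle\theta,\pi\rangle$ depends only on $\red(\theta)$. Let $\pf$ be a component of the special fibre and $e(\pf,\tau)$ its multiplicity in $\Rbox(\rhobar,\tau)/\lambda$. The theorem says that $\sum_\tau e(\pf,\tau)\pi_\tau$ is virtually projective. We see this in three steps.
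\begin{enumerate}
\item An elementary calculation shows that this sum is a product, under parabolic induction, of explicit classes $\Gamma(\alpha,m)$.
\item Newton's identity expresses the $\Gamma(\alpha,m)$ as polynomials, with rational coefficients, in certain alternating sums $\Lambda(\alpha,m)$.
\item Each $\Lambda(\alpha,m)$ is cut out of the Euler characteristic of a Lubin--Tate tower by a group of pro-order prime to $l$. It is virtually projective because the tower is an \'etale torsor under the maximal compact subgroup.
\end{enumerate}

The one deep input is Harris and Taylor's formula for that Euler characteristic \cite[Theorem~VII.1.5]{HT}. It is a statement in characteristic zero, with no reference to congruences or to Galois deformations, and it comes out of their construction of the correspondence used to define $\cyc$. Its proof is global, so we do not call our argument purely local. The proof in \cite{Sho18} depends on the same body of work, through local--global compatibility. In addition it needs base change for unitary groups, potential automorphy, automorphy lifting and patching. We use none of these, nor Bushnell--Kutzko theory, nor the representation theory of $GL_n(k_F)$.

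Local proofs were known in special cases, all due to Shotton: for $n=2$ and $K$-types \cite{Sho16}; in a quasi-banal case \cite[\S7]{Sho18}; and for tame $\rhobar$ and representations inflated from $GL_n(k_F)$ \cite{Sho22}. Step (1) is essentially his. The passage to distinguished points on Helm's space of matrices and the use of a cyclic vector come from \cite[\S7]{Sho18}. For tame $\rhobar$ the outcome, and the device of splitting a deformation by a power of Frobenius, are in \cite{Sho22}. We include a short derivation. The projectivity in \cite{Sho22} comes from the Gelfand--Graev representation of $GL_n(k_F)$, which cannot detect representations of $K_n$ of higher level. Our $\Gamma(\alpha,m)$ replace its blocks, and step (2) imitates its expansion in Deligne--Lusztig characters \cite[\S10]{DL}.

The principle behind step (3) is classical; see \cite[\S3]{DL}. Dat \cite{Dat} applied it to the Lubin--Tate tower, together with the same theorem of Harris and Taylor, to show that the Langlands and Jacquet--Langlands correspondences respect congruences. What we add is that the Euler characteristics of the towers form the logarithmic derivative of the series that records the Galois multiplicities. For variants of the theorem over function fields and for division algebras, see \cite{Yao} and \cite{Dot}.

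Section~\ref{sec:def} computes deformation rings at distinguished points. Section~\ref{sec:types} carries out steps (1) and (2). Section~\ref{sec:BM} deduces the theorem from step (3), which is proved in section~\ref{sec:LT}.

\section{Deformation rings}\label{sec:def}

We enlarge $E$ whenever convenient; the proof of Theorem~\ref{thm:main} explains why this is allowed. Deformations are taken over artinian local $\Oc$-algebras with residue field $\FF$, or limits of such. A \textbf{versal ring} is a complete noetherian local $\Oc$-algebra $B$ with residue field $\FF$, carrying a deformation that makes $\Spf B$ formally smooth over the deformation functor. The ring $\Rbox(\rhobar)$ is an example. Every versal ring, with its deformation, is obtained from the minimal one by adjoining power series variables \cite[Tag~06T5]{Stacks}.

\subsection{Tame reduction}

Let $\Pt$ be the kernel of a surjection $I_F \to \ZZ_l$. It is normal in $G_F$ and has pro-order prime to $l$, so reduction identifies its irreducible smooth representations over $\bar{E}$ and over $\bar{\FF}$. Let $\alpha$ be one of them, and let $G_\alpha\subset G_F$ be the stabiliser of its isomorphism class. Then $T_\alpha = G_\alpha/\Pt\cong\ZZ_l\rtimes\hat{\ZZ}$. We fix a generator $\sigma$ of its inertia subgroup and a Frobenius element $\phi$, so that
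\[\phi\sigma\phi^{-1} = \sigma^{q_\alpha}\]
for a power $q_\alpha>1$ of $q$. We use Clifford theory in the following standard form.

\begin{lemma}[{\cite[2.4.11--2.4.13]{CHT}}]\label{lem:clifford}
For $E$ large enough, $\alpha$ extends to a continuous representation $\tilde\alpha$ of $G_\alpha$ over $\Oc$. Let $\Ac$ be a finite set of pairwise non-conjugate $\alpha$. The functors
\[
(V_\alpha)_{\alpha\in\Ac}\longmapsto \bigoplus_\alpha \Ind_{G_\alpha}^{G_F}(\tilde\alpha\otimes V_\alpha),
\qquad M\longmapsto \bigl(M_\alpha = \Hom_{\Pt}(\tilde\alpha,M)\bigr)_{\alpha\in\Ac}
\]
are inverse equivalences between tuples of representations of the $T_\alpha$ and representations of $G_F$ whose restriction to $\Pt$ involves only conjugates of members of $\Ac$. Here representations are continuous, on finitely generated $\Oc$-modules. The equivalences identify deformation functors.
\end{lemma}

By choosing lattices, we get the same equivalence over $\bar{E}$. We abbreviate $\Ind_{G_\alpha}^{G_F}(\tilde\alpha\otimes V)$ to $i_\alpha(V)$.

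\subsection{Distinguished points}

Let $\Ac$ represent the conjugacy classes of those $\alpha$ that occur in $\rhobar$, and put $n_\alpha = \dim\rhobar_\alpha$. Let $\Xf$ be the $\Oc$-scheme of tuples $(\Sigma_\alpha,\Phi_\alpha)_{\alpha\in\Ac}$ with
\[
\Sigma_\alpha,\Phi_\alpha\in GL_{n_\alpha},\qquad \Phi_\alpha\Sigma_\alpha\Phi_\alpha^{-1} = \Sigma_\alpha^{q_\alpha}.
\]
At a geometric point the eigenvalues of $\Sigma_\alpha$ are permuted by the $q_\alpha$th power map, so they are $(q_\alpha^{n!}-1)$th roots of unity. We take $E$ to contain these roots of unity, and $\FF^\times$ to contain $n$ distinct $(l-1)$th powers.

Call $x\in\Xf(\FF)$ \textbf{unipotent} if every $\Sigma_\alpha$ is. All artinian lifts of the $\Sigma_\alpha$ then have $l$-power order, so $x$ and its lifts give representations of the $T_\alpha$. By Lemma~\ref{lem:clifford}, $x$ defines a representation $\rhobar_x$ of $G_F$, and $\hat{\Oc}_{\Xf,x}$ is a versal ring for it. Our $\rhobar$ is of this form.

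For $m\geq1$ and $a\in\FF^\times$, let $T_\alpha$ act on $\bar{V}(m,a) = \FF[t]/(t-1)^m$ by
\[
\sigma g(t) = t\,g(t),\qquad \phi g(t) = a\,g(t^{q_\alpha}).
\]
Then $\sigma$ is a single unipotent Jordan block, and the eigenvalues of $\phi$ are the $aq_\alpha^j$ for $0\le j<m$.

\begin{definition}
A unipotent point $y$ is \textbf{distinguished} if
\begin{equation}\label{eq:dist}
\rhobar_y\cong\bigoplus_{i} i_{\alpha_i}\bigl(\bar{V}(m_i,a_i)\bigr)
\end{equation}
with $\alpha_i\in\Ac$ and the $a_i^{l-1}$ pairwise distinct.
\end{definition}

\begin{lemma}\label{lem:move}
An irreducible component $C$ of $\Xf_\FF$ that contains a unipotent point contains a distinguished point.
\end{lemma}
\begin{proof}
Fixing the conjugacy classes of the $\Sigma_\alpha$ divides $\Xf_\FF$ into finitely many locally closed pieces. The piece through $(\Sigma,\Phi)$ is the image of
\[(g,z)\longmapsto (g\Sigma g^{-1},\,g\Phi zg^{-1}),\]
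where $g\in\prod GL_{n_\alpha}$ and $z$ centralises $\Sigma$. The centraliser is open in a vector space, so each piece is geometrically irreducible. Hence $C$ is the closure of a piece. The characteristic polynomials of the $\Sigma_\alpha$ are then constant on $C$, so this piece consists of all points at which the $\Sigma_\alpha$ are unipotent with prescribed Jordan blocks. Take one $\bar{V}(m_i,a_i)$ for each block.
\end{proof}

Let $S(\alpha,m)$ be the complete local $\Oc$-algebra that classifies monic lifts $f$ of $(t-1)^m\in\FF[t]$ with $f(t)\mid f(t^{q_\alpha})$. Over a field, this divisibility forces each root of $f$ to satisfy $\zeta^{q_\alpha^i}=\zeta^{q_\alpha^j}$ for some $0\le i<j\le m$, which leaves finitely many possible $f$. So $S(\alpha,m)/\lambda$ is artinian, and $S(\alpha,m)$ is finite over $\Oc$.

\begin{lemma}\label{lem:versal}
If $y$ is distinguished, as in \eqref{eq:dist}, then $\rhobar_y$ has a versal ring $B$ that is a power series ring over $\bigotimes_i S(\alpha_i,m_i)$. The deformation over $B$ is $\bigoplus_i i_{\alpha_i}(B[t]/f_i)$, where $f_i$ is the universal polynomial and $\sigma$ acts as $t$.
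\end{lemma}
\begin{proof}
By Lemma~\ref{lem:clifford} we may treat one $\alpha$ at a time, and deform the representation $\bigoplus_i\bar{V}(m_i,a_i)$ of $T_\alpha$. On a deformation over an artinian ring $A$ we have $\sigma^{l^b}=1$ for some $b$. With $N=(l-1)l^b$ we have $q_\alpha^N\equiv1 \bmod l^b$, so $\phi^N$ commutes with $T_\alpha$ there. Its only eigenvalue on $\bar{V}(m_i,a_i)$ is $a_i^N$, and these are distinct. Its generalised eigenspaces therefore split the deformation canonically into deformations of the summands. This reduces us to a single $\bar{V}(m,a)$.

Let $V$ deform $\bar{V}(m,a)$, and let $v\in V$ lift $1$. By Nakayama's lemma, $g\mapsto g(\sigma)v$ identifies $A[t]/f$ with $V$, where $f$ is the characteristic polynomial of $\sigma$. The element $u=\phi(1)$ lifts $a$, so it is a unit of $A[t]/f$. The relation $\phi\sigma=\sigma^{q_\alpha}\phi$ says that
\[\phi g(t) = u\,g(t^{q_\alpha}).\]
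This formula is well defined on $A[t]/f$ exactly when $f(t)\mid f(t^{q_\alpha})$. So a pair $(V,v)$ amounts to an $A$-point $f$ of $S(\alpha,m)$ together with an arbitrary lift $u$ of $a$. Such pairs are classified by a power series ring in $m$ variables over $S(\alpha,m)$, and forgetting $v$ is formally smooth.
\end{proof}

\section{Types}\label{sec:types}

\subsection{Inertial types}

A type is \textbf{basic} if it is that of an irreducible representation of $G_F$. Let $J_k$ be the type on which a generator of $I_F/\Pt$ acts by a unipotent Jordan block of size $k$, with $J_0=0$. Every type is uniquely a sum of types $\tau_0\otimes J_k$ with $\tau_0$ basic.

\begin{definition}
Let $\Ic_0(\alpha)$ be the set of basic types that contain $\alpha$. For $\tau_0\in\Ic_0(\alpha)$ let $d(\tau_0)$ be the multiplicity of $\alpha$ in $\tau_0$, so that
\begin{equation}\label{eq:dim}
\dim\tau_0 = d(\tau_0)\,[G_F:G_\alpha]\dim\alpha.
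\end{equation}
Let $\Ic(\alpha,m)$ be the set of types of the form
\[
\bigoplus_{\tau_0\in\Ic_0(\alpha)}\tau_0\otimes J_{k(\tau_0)}
\qquad\text{with } k(\tau_0)\geq0 \text{ and } \sum_{\tau_0} k(\tau_0)\,d(\tau_0)=m.
\]
\end{definition}

By Mackey's formula, the type of $M=\bigoplus_\alpha i_\alpha(V_\alpha)$ is determined by the conjugacy classes of $\sigma$ on the $V_\alpha$. Conversely it determines them, because $V_\alpha=M_\alpha$.

\begin{lemma}\label{lem:points}
Sending $f$ to the type of $i_\alpha(\bar{E}[t]/f)$ is a bijection from the $\bar{E}$-points of $S(\alpha,m)$ to $\Ic(\alpha,m)$. In particular, $\Ic(\alpha,m)$ is finite.
\end{lemma}
\begin{proof}
The roots of such an $f$ are roots of unity congruent to $1$, so they lie in $\mu_{l^\infty}$. The divisibility condition says that their multiplicities are constant on each orbit $o$ of $\zeta\mapsto\zeta^{q_\alpha}$. The points are therefore the products $\prod_o f_o^{k(o)}$ of degree $m$, where $f_o=\prod_{\zeta\in o}(t-\zeta)$.

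In an irreducible representation of $T_\alpha$, an eigenvalue of $\sigma$ lies in some orbit $o$, and $\phi^{|o|}$ has an eigenvector in the corresponding eigenspace. The translates of this vector span the representation, so $\sigma$ has characteristic polynomial $f_o$. Conversely, $\bar{E}[t]/f_o$ is irreducible. By Lemma~\ref{lem:clifford}, the types $\tau_o$ of the $i_\alpha(\bar{E}[t]/f_o)$ thus run once through $\Ic_0(\alpha)$, and $d(\tau_o)=|o|$. Finally $\bar{E}[t]/f_o^k\cong(\bar{E}[t]/f_o)\otimes J_k$ as $\sigma$-modules, so $f_o^k$ gives the type $\tau_o\otimes J_k$ by the projection formula.
\end{proof}

\subsection{Multiplicities}

For a minimal prime $\pf$ of $\Rbox(\rhobar)/\lambda$, put
\[e(\pf,\tau)=\length\,(\Rbox(\rhobar,\tau)/\lambda)_\pf.\]

\begin{proposition}\label{prop:mult}
For each $\pf$ there are finitely many pairs $(\alpha_i,m_i)$ such that, for all $\tau$,
\[
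e(\pf,\tau)=\#\Bigl\{(\tau_i)_i\in\prod_i\Ic(\alpha_i,m_i) : \bigoplus_i\tau_i\cong\tau\Bigr\}.
\]
\end{proposition}
\begin{proof}
For any versal ring $B$, define quotients $B(\tau)$ and numbers $e(\pf,\tau)$ as for $\Rbox(\rhobar)$. Consider the set of functions $e(\pf,\cdot)$, with $\pf$ a minimal prime of $B/\lambda$. Since $B[[u]](\tau)=B(\tau)[[u]]$, adjoining a variable does not change this set. It therefore depends only on the residual representation, and for $\rhobar_x$ we denote it by $\Ec(x)$.

Let $\Xf(\tau)$ be the reduced closure in $\Xf$ of the locally closed subset of $\Xf_E$ where the $\Sigma_\alpha$ lie in the conjugacy classes attached to $\tau$. Let $e(C,\tau)$ be the multiplicity in $\Xf(\tau)_\FF$ of a component $C$ of $\Xf_\FF$. We claim that, for $x$ unipotent,
\begin{equation}\label{eq:spread}
\Ec(x)=\{e(C,\cdot) : x\in C\}.
\end{equation}
Take $B=\hat{\Oc}_{\Xf,x}$. As $\Xf$ is excellent, $\Spec B\to\Xf$ is flat with reduced fibres. The preimage of $\Xf(\tau)$ is therefore reduced, and the locus of type $\tau$ is open and dense in it. The $\bar{E}$-points of this locus are dense too, since $B[1/l]$ is Jacobson with residue fields at closed points finite over $E$. So the preimage is $\Spec B(\tau)$. By flatness, the minimal primes of $B/\lambda$ map onto the set of generic points of components through $x$. The induced maps of artinian local rings are flat, and their fibres are reduced, hence fields. Such maps preserve lengths, which proves \eqref{eq:spread}.

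By \eqref{eq:spread} and Lemma~\ref{lem:move}, the given function $e(\pf,\cdot)$ belongs to $\Ec(y)$ for some distinguished $y$. We compute $\Ec(y)$ with the ring $B$ of Lemma~\ref{lem:versal}. It is a power series ring over $S=\bigotimes_i S(\alpha_i,m_i)$, a finite local $\Oc$-algebra with residue field $\FF$, so $B/\lambda$ has one minimal prime. The type of a point of $B$ depends only on its restriction to $S$. Hence $B(\tau)$ is a power series ring over the reduced quotient $S(\tau)$ of $S$ cut out by the points of type $\tau$. The multiplicity is
\[\length S(\tau)/\lambda=\rank_\Oc S(\tau),\]
which is the number of those points. Lemma~\ref{lem:points} counts them.
\end{proof}

\subsection{Parabolic induction}

Let $\Rc_n$ be the Grothendieck group of smooth finite-length $\bar{E}$-representations of $GL_n(F)$, modulo the classes $\pi$ with $\langle\theta,\pi\rangle=0$ for all $\theta\in R_{\bar{E}}(K_n)$. Unramified twists act trivially on it. Let $U\subset K_{a+b}$ be the group of block upper unipotent matrices with blocks of sizes $a$ and $b$. For a parabolic induction $\pi_1\times\pi_2$, the Iwasawa decomposition and Frobenius reciprocity give
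\begin{equation}\label{eq:ind}
\langle\theta,\pi_1\times\pi_2\rangle=\dim\bigl(\theta^U\otimes(\pi_1\boxtimes\pi_2)\bigr)^{K_a\times K_b}.
\end{equation}
So $\Rc=\bigoplus_{n\geq0}\Rc_n$ is a quotient of Zelevinsky's commutative ring \cite[\S1]{Zel}.

Basic types correspond to supercuspidal representations up to unramified twist. Let $\pi$ correspond to $\tau_0$, and put $\nu=|\det|$. Let $\St_j(\pi)$ be the essentially square-integrable representation with cuspidal support $\pi,\ldots,\nu^{j-1}\pi$. For $1\le j\le s$, consider the Langlands quotient
\[
\pi_{s,j}=\St_j(\pi)\boxplus\nu^j\pi\boxplus\cdots\boxplus\nu^{s-1}\pi.
\]
Define elements of $\Rc$ by $h_0(\tau_0)=1$ and
\[
h_s(\tau_0)=\St_s(\pi),\qquad \psi_s(\tau_0)=\sum_{j=1}^s(-1)^{s-j}\pi_{s,j}\qquad(s\geq1).
\]
A generic representation is irreducibly induced from essentially square-integrable ones \cite[Theorem~9.7]{Zel}. Thus $\pi_\tau=\prod_i h_{k_i}(\tau_i)$ in $\Rc$ when $\tau=\bigoplus_i\tau_i\otimes J_{k_i}$ with the $\tau_i$ basic. In particular $\pi_{\tau\oplus\tau'}=\pi_\tau\pi_{\tau'}$.

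\begin{definition}
Put
\[
\Gamma(\alpha,m)=\sum_{\tau\in\Ic(\alpha,m)}\pi_\tau,\qquad
\Lambda(\alpha,m)=\sum_{\substack{\tau_0\in\Ic_0(\alpha),\ s\geq1\\ s\,d(\tau_0)=m}}d(\tau_0)\,\psi_s(\tau_0).
\]
\end{definition}

Both sums are finite, and $\Gamma(\alpha,0)=1$. Proposition~\ref{prop:mult} now gives
\begin{equation}\label{eq:product}
\sum_\tau e(\pf,\tau)\,\pi_\tau=\prod_i\Gamma(\alpha_i,m_i).
\end{equation}

\begin{lemma}[Newton's identity]\label{lem:newton}
For $m\geq1$,
\[m\,\Gamma(\alpha,m)=\sum_{i=1}^m\Lambda(\alpha,i)\,\Gamma(\alpha,m-i).\]
\end{lemma}
\begin{proof}
First fix $\tau_0$, and put $z_0=1$ and $z_k=\pi_{k,1}$. For $0<j<s$, the representation $\St_j(\pi)\times\nu^j\pi_{s-j,1}$ has length two, with constituents $\pi_{s,j}$ and $\pi_{s,j+1}$ \cite[\S2]{Zel}. Setting $\pi_{s,0}=\pi_{s,s+1}=0$, we have in $\Rc$
\[h_jz_{s-j}=\pi_{s,j}+\pi_{s,j+1}\qquad(s\geq1,\ 0\le j\le s).\]
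By telescoping,
\[\sum_{j=0}^s(-1)^{s-j}h_jz_{s-j}=0,\qquad \sum_{j=0}^s(-1)^{s-j}j\,h_jz_{s-j}=\psi_s.\]
The first identity says that $H_{\tau_0}(x)=\sum_j h_jx^j$ has inverse $\sum_k z_k(-x)^k$. The second then says that $xH_{\tau_0}'(x)/H_{\tau_0}(x)=\sum_{s\geq1}\psi_sx^s$. Now, by definition,
\[
G(x):=\sum_{m\geq0}\Gamma(\alpha,m)x^m=\prod_{\tau_0\in\Ic_0(\alpha)}H_{\tau_0}\bigl(x^{d(\tau_0)}\bigr).
\]
Hence $xG'(x)/G(x)=\sum_{m\geq1}\Lambda(\alpha,m)x^m$. Multiply by $G(x)$ and compare coefficients.
\end{proof}

\section{The Breuil--M\'ezard conjecture}\label{sec:BM}

\subsection{Virtually projective classes}

Reduction is surjective on Grothendieck groups of finite groups \cite[Theorem~33]{Serre}, and hence on those of $K_n$.

\begin{definition}
A class $\pi\in\Rc_n$ is \textbf{virtually projective} if $\langle\cdot,\pi\rangle$ factors through $\red:R_{\bar{E}}(K_n)\to R_{\bar{\FF}}(K_n)$, or equivalently if it vanishes on the kernel.
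\end{definition}

These classes form a subgroup of $\Rc_n$, and $\pi$ lies in it as soon as a non-zero multiple of $\pi$ does.

\begin{lemma}\label{lem:product}
If $\pi_1\in\Rc_a$ and $\pi_2\in\Rc_b$ are virtually projective, then so is $\pi_1\pi_2$.
\end{lemma}
\begin{proof}
Over $\bar{E}$ or $\bar{\FF}$, the Grothendieck group of $K_a\times K_b$ is the tensor product of those of the factors. By \eqref{eq:ind}, $\langle\cdot,\pi_1\pi_2\rangle$ is the map $\theta\mapsto\theta^U$ followed by $\langle\cdot,\pi_1\rangle\otimes\langle\cdot,\pi_2\rangle$. The first map commutes with reduction because $U$ is pro-$p$, and the second factors through reduction.
\end{proof}

The following statement, which does not involve deformation rings, is proved in section~\ref{sec:LT}.

\begin{proposition}\label{prop:LT}
Every $\Lambda(\alpha,m)$ is virtually projective.
\end{proposition}

\subsection{The main theorem}

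\begin{theorem}\label{thm:main}
Let $l\neq p$ be any prime. There is exactly one homomorphism $\bar{\cyc}:R_\FF(K_n)\to\Zc(\Rbox(\rhobar)/\lambda)$ with $\bar{\cyc}\circ\red=\red\circ\cyc$.
\end{theorem}
\begin{proof}
As reduction of representations is surjective, it suffices to show that $\red(\theta)=0$ implies $\red(\cyc(\theta))=0$. The ring $\Rbox(\rhobar,\tau)$ is reduced and $\lambda$-torsion free. Additivity of lengths \cite[Lemma~A.2.7]{Fulton} therefore gives
\[\red Z(\Rbox(\rhobar,\tau))=\sum_\pf e(\pf,\tau)[\pf].\]
Enlarging $E$ replaces $\Rbox(\rhobar,\tau)/\lambda$ by its base change to a finite extension of $\FF$, which has the same multiplicities. So we may take $E$ as large as section~\ref{sec:def} requires. By \eqref{eq:product}, the coefficient of $[\pf]$ in $\red(\cyc(\theta))$ is then
\[
\sum_\tau e(\pf,\tau)\langle\theta,\pi_\tau\rangle=\Bigl\langle\theta,\prod_i\Gamma(\alpha_i,m_i)\Bigr\rangle.
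\]
By induction on $m$, Lemmas~\ref{lem:newton} and~\ref{lem:product} and Proposition~\ref{prop:LT} show that every $\Gamma(\alpha,m)$ is virtually projective. So is the product, by Lemma~\ref{lem:product}, and the coefficient vanishes.
\end{proof}

\begin{example}
Let $l$ be an odd prime dividing $q+1$, and let $\alpha$ be trivial. Let $c\in\Rc_2$ be the sum of the supercuspidal classes whose types are trivial on $\Pt$. Then $\Lambda(\alpha,1)=\Gamma(\alpha,1)$ is the trivial character of $F^\times$, whose square is $\St+\mathbf{1}$, and
\[\Gamma(\alpha,2)=\St+c,\qquad\Lambda(\alpha,2)=\St-\mathbf{1}+2c.\]
Newton's identity reads $2(\St+c)=(\St+\mathbf{1})+(\St-\mathbf{1}+2c)$.
\end{example}

\section{The Lubin--Tate tower}\label{sec:LT}

\subsection{Recollections}

In this section $n$ is any positive integer, and $D$ is the central division algebra over $F$ of invariant $1/n$. Consider the deformation space, with Drinfeld level $r$ structure, of the one-dimensional formal $\Oc_F$-module of height $n$ over $\bar{k}_F$. Let $M_r$ be its analytic generic fibre over the completion of $\bar{F}$. We use three standard facts; see \cite[\S II.2]{HT} and \cite[\S2]{Str}.
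\begin{enumerate}
\item[(a)] The map $M_r\to M_0$ is a finite \'etale torsor under $GL_n(\Oc_F/\pf_F^r)$. The group $\Oc_D^\times\times I_F$ acts on the tower and commutes with $K_n$.
\item[(b)] The space $M_0$ is an open polydisc, and so has finite $l$-cohomological dimension \cite[\S4.2]{Ber93}.
\item[(c)] The groups $H^i(M_r,\ZZ/l^j)$ are finite, since they are stalks of nearby cycles on a scheme of finite type \cite[\S3]{Ber96}.
\end{enumerate}
Put
\[
\Psi^i=\varinjlim_r\Bigl(\varprojlim_j H^i(M_r,\ZZ/l^j)\Bigr)\otimes_{\ZZ_l}\bar{E}.
\]
For an irreducible smooth representation $\xi$ of $D^\times$, let $\Psi^i(\xi)=\Hom_{\Oc_D^\times}(\xi,\Psi^i)$. The action of $K_n\times I_F$ on it extends naturally to an admissible action of $GL_n(F)\times W_F$.

The Jacquet--Langlands correspondence is a bijection, compatible with twists, between the $\xi$ and the representations $\St_s(\pi)$ of $GL_n(F)$; see \cite[\S I.3]{HT}.

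\begin{theorem}[{Harris--Taylor \cite[Theorem~VII.1.5]{HT}}]\label{thm:HT}
Suppose that $\xi^\vee$ corresponds to $\St_s(\pi)$, with $\pi$ supercuspidal. Then, in the Grothendieck group of admissible representations of $GL_n(F)\times W_F$,
\[
\sum_i(-1)^{n-1-i}[\Psi^i(\xi)]=\sum_{j=1}^s(-1)^{s-j}[\pi_{s,j}\boxtimes \rho_j],
\]
where each $\rho_j$ is an unramified twist of $r_l(\pi)^\vee$.
\end{theorem}

\subsection{Euler characteristics}

Let $U_D^1\subset\Oc_D^\times$ be the pro-$p$ group of principal units. The group $\Delta=U_D^1\times\Pt$ has pro-order prime to $l$.

\begin{lemma}\label{lem:euler}
Let $\gamma$ be an irreducible smooth $\bar{E}$-representation of $\Delta$. Then the homomorphism $\chi_\gamma:R_{\bar{E}}(K_n)\to\ZZ$ given by
\[
\chi_\gamma(\theta)=\sum_i(-1)^i\dim\Hom_\Delta\bigl(\gamma,(\theta\otimes\Psi^i)^{K_n}\bigr)
\]
vanishes on the kernel of $\red$.
\end{lemma}
\begin{proof}
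It is enough to consider representations of a fixed $K=GL_n(\Oc_F/\pf_F^r)$. Take $E$ so large that they and $\gamma$ are defined over it, and choose a stable lattice $\gamma^\circ$ in $\gamma$.

By (a), an $\Oc[K]$-module $L$ of finite cardinality defines a $\Delta$-equivariant local system on $M_0$, exactly and functorially in $L$. Write $H^i(L)$ for its cohomology. These groups vanish outside a fixed range of degrees by (b). They are finite by (c) and the Hochschild--Serre spectral sequence.

For an $\Oc[K]$-lattice $L$, put $H^i(L)=\varprojlim_j H^i(L/\lambda^j)$. Inverse limits of finite groups are exact, so the sequences $0\to L/\lambda^j\to L/\lambda^{j+1}\to L/\lambda\to0$ give exact sequences
\begin{equation}\label{eq:uct}
0\to H^i(L)/\lambda\to H^i(L/\lambda)\to H^{i+1}(L)[\lambda]\to0\qquad(i\in\ZZ).
\end{equation}
In particular the compact $\Oc$-module $H^i(L)$ is finitely generated. Pullback and trace along the finite covers in the tower identify $H^i(L)\otimes\bar{E}$ with $(L\otimes\Psi^i)^{K_n}$.

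On any finitely generated $\Oc$-module $N$, the group $\Delta$ acts through a finite group of order prime to $l$. Indeed, every element of $\Delta$ is an $l$th power, so its image in $\Aut(N/\lambda^j)$ has order prime to $l$, and therefore injects into $\Aut(N/\lambda)$. It follows that $\Hom_\Delta(\gamma^\circ,\cdot)$ is exact on such modules. Apply it to \eqref{eq:uct}, and use the formula $\rank N=\dim_\FF N/\lambda-\dim_\FF N[\lambda]$. We find
\[
\chi_\gamma(L\otimes\bar{E})=\sum_i(-1)^i\dim_\FF\Hom_\Delta\bigl(\gamma^\circ,H^i(L/\lambda)\bigr).
\]
By the long exact sequence of cohomology, the right hand side depends only on the class of $L/\lambda$ in $R_\FF(K)$, and does so additively.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LT}]
We use the tower of height $n=m\,[G_F:G_\alpha]\dim\alpha$. Let $\beta$ run through the irreducible smooth representations of $U_D^1$ up to $\Oc_D^\times$-conjugacy, and $\xi$ through those of $D^\times$ up to unramified twist.

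By Clifford theory, an irreducible representation restricts to a normal subgroup with cyclic quotient as a single orbit of irreducibles, each occurring once. The restriction determines the representation up to a character of the quotient. Apply this to $U_D^1\subset\Oc_D^\times$ and to $\Oc_D^\times\subset D^\times$. It shows that each of
\[
\bigoplus_\beta\Ind_{U_D^1}^{\Oc_D^\times}\beta\qquad\text{and}\qquad\bigoplus_\xi\xi|_{\Oc_D^\times}
\]
contains every irreducible smooth representation of $\Oc_D^\times$ exactly once. So they are isomorphic, and Frobenius reciprocity gives a $K_n\times I_F$-equivariant isomorphism
\[
\bigoplus_\beta\Hom_{U_D^1}(\beta,\Psi^i)\cong\bigoplus_\xi\Psi^i(\xi).
\]

Apply the exact functor $\Hom_{\Pt}(\alpha^\vee,(\theta\otimes\cdot)^{K_n})$ and take the alternating sum of dimensions. Only finitely many terms are non-zero, because $(\theta\otimes\Psi^i)^{K_n}$ is finite-dimensional. By the Jacquet--Langlands correspondence, the $\xi$ are indexed by the pairs $(\tau_0,s)$ with $\tau_0$ basic and $s\dim\tau_0=n$. Theorem~\ref{thm:HT} and \eqref{eq:dim} therefore give
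\begin{align*}
(-1)^{n-1}\sum_\beta\chi_{\beta\boxtimes\alpha^\vee}(\theta)
&=\sum_{s\dim\tau_0=n}\dim\Hom_{\Pt}(\alpha,\tau_0)\,\langle\theta,\psi_s(\tau_0)\rangle\\
&=\langle\theta,\Lambda(\alpha,m)\rangle.
\end{align*}
Both sides are additive in $\theta$. If $\red(\theta)=0$, the left hand side vanishes by Lemma~\ref{lem:euler}.
\end{proof}

\end{document}
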